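\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\title{Geometric phases and random anholonomy\\ for hyperbolic classical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarzynski expressed the anholonomy of a chaotic system through the flux of a two-form, but only for the exceptional families in which the generator of classical parallel transport converges. Here that restriction is removed for uniformly hyperbolic motion, by performing the transport on closed orbits. As the orbits grow long, their anholonomy converges in distribution to a flux term plus a weighted sum of independent L\'evy stochastic areas. The random part vanishes for Jarzynski's families, but in general it survives the limit. The same shift is acquired by slowly driven trajectories that follow the orbits, once the driving time is large compared with the square of the period.
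\end{abstract}

\maketitle

A quantal eigenstate that is parallel transported around a loop $\Gamma$ in the space of parameters $\R$ returns multiplied by {\it Berry's phase} factor \cite{berry}. In an integrable classical system the corresponding effect is {\it Hannay's angle}, a shift along an invariant torus \cite{hannay}. For a Hamiltonian $h(z,\R)$ with ergodic energy shells, Jarzynski \cite{cj} found a shift along the trajectory,
\begin{equation}
\label{old}
\Delta\sigma=\frac{\partial}{\partial\omega}\iint d\mathbf{S}\cdot\mathbf{V}^c(\omega,\R).
\end{equation}
Here $\mathbf{V}^c$ is the Robbins--Berry two-form \cite{rb}, $\omega=\Omega(E,\R)$ is the volume inside the shell, and $\Delta\sigma$ is the time shift divided by $\partial\Omega/\partial E$. His transport is generated by a function $\bxi$ satisfying
\begin{equation}
\label{gen}
\{\bxi,h\}=\nabla h-\av{\nabla h}_{E,\R},\qquad \av{\bxi}_{E,\R}=0,
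\end{equation}
where the averages are microcanonical and $\nabla=\partial/\partial\R$. A smooth solution exists only for {\it generalized canonical families}, whose shells at different $\R$ are canonical images of one another. Jarzynski left open what becomes of Eq.~\ref{old} for other families, and whether the shift has any bearing on slowly driven motion. We answer both questions for the closed orbits of uniformly hyperbolic systems. A flux formula survives, but it gives only the mean of a non-Gaussian distribution, which we determine exactly.

The argument runs in the following order. We define transport on a closed orbit, and reduce its anholonomy to a quadratic form in the actions and durations of the segments of the orbit. We then find the limit law of this form, which gives the main result, Eq.~\ref{main}. After that we recover Eq.~\ref{old}, work out an example in which the fluctuations are the whole effect, and prove the dynamical statement.

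Let $h$ be smooth on a $2N$-dimensional phase space, $N>1$, with $z=(q,p)$ and $\lambda=p\cdot dq$. (We use three-dimensional vector notation for $\R$, but the number of parameters is immaterial.) In place of ergodicity, we assume that the shell contains a uniformly hyperbolic set which {\it persists} as $w=(E,\R)$ varies. This set may be the whole shell, or a horseshoe in a mixed phase space. The allowed energies at each $\R$ form an interval.

Precisely, we assume that there is a mixing subshift of finite type, whose elements $x$ we call itineraries, together with points $Z(x,w)$ on the shell and times $r(x,w)>0$, such that evolution under $h(\R)$ for the time $r$ takes $Z$ to $Z_1$. (For any function $v$ of $x$, the symbol $v_k$ denotes its value on the itinerary shifted by $k$ places.) These trajectory segments, or {\it flights}, make up the hyperbolic set. The functions $Z$ and $r$ are H\"older continuous in $x$ with a fixed exponent, and smooth in $w$ with respect to the H\"older norm $\|\cdot\|$.

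Every basic hyperbolic set, other than a single orbit, has such a description for $w$ near a given value. The coding is Bowen's \cite{bowen,bowenruelle}, and its smooth continuation is supplied by structural stability \cite{stability}. Two local continuations differ by sliding the points along their trajectories, so they can be joined by a partition of unity over a compact, simply connected region in which the set persists. No solution of Eq.~\ref{gen} is assumed.

Let $L=\int\lambda$ be the action of a flight. With $d$ denoting the differential in $w$, put $b=\lambda(dZ)$ and $e=dE-\nabla h\cdot d\R$. The first variation of the action is
\begin{equation}
\label{var}
dL=b_1-b+\int_0^r e\,dt ,
\end{equation}
and the same formula holds for any other trajectory segment. An itinerary of period $n$ gives a closed orbit, with period $T=\sum r_k$ and action $I=\sum L_k$, the sums running over $0\le k<n$. By Eq.~\ref{var}, $\partial I/\partial E=T$. At each $\R$ these orbits therefore sweep out a cylinder $z(\theta,I,\R)$, where $\theta=t/T$ is measured from $Z$. On the cylinder, $d\lambda=dI\wedge d\theta$.

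We define parallel transport along a curve $\R(\tau)$ by holding $I$ fixed and shifting $\theta$ uniformly around the orbit, at the rate that makes
\begin{equation}
\label{transport}
\int_0^1 d\theta\; d\lambda\Bigl(\partial_I z,\frac{dz}{d\tau}\Bigr)=0 .
\end{equation}
This is the Hannay connection \cite{connection} of the cylinder. It is also exactly {\it Jarzynski's transport, with the orbit in place of the shell}. Indeed, a generator $\xi$ of the motion has $d\xi=d\lambda(\,\cdot\,,dz/d\tau)$ along the cylinder. The $\theta$ component of this relation is the first of Eqs.~\ref{gen}, with the average taken over the orbit. Eq.~\ref{transport} says that the orbit average of $\xi$ is independent of $I$, so that it may be set to zero.

Let $\Gamma$ be a smooth loop $\R(\tau)$, $0\le\tau\le1$, and start from $w_0=(E_0,\R_0)$. The condition $I=\mbox{const}$ lifts $\Gamma$ to a closed curve $\Gamma_x$ in $w$-space. We assume that all these lifts stay in one compact part of the allowed region. Since $|dE/d\tau|\le\max|\partial_\tau h|$, this is automatic for short loops. If $\vartheta(\tau)$ is the shift of $\theta$, Eq.~\ref{transport} reads
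\[
\frac{d\vartheta}{d\tau}=\int_0^1 d\theta\,\bigl[\partial_\tau\lambda(\partial_Iz)-\partial_I\lambda(\partial_\tau z)\bigr].
\]
The first term integrates to zero around the loop. Every point thus returns to its own orbit, advanced by the time
\begin{equation}
\label{shift}
\Delta t=-T\frac{\partial\gamma}{\partial I}=-\frac{\partial\gamma}{\partial E_0},
\qquad
\gamma=\oint_{\Gamma_x}\int_0^1 d\theta\;\lambda(dz).
\end{equation}
The geometric action $\gamma$ plays the part of $\hbar$ times Berry's phase.

To describe long orbits, choose any H\"older function $\psi(x)$, and give each itinerary of period $n$ a probability proportional to $\exp\sum\psi_k$. Call this ensemble $\mu_n$, and let $\mu$ be the Gibbs measure of $\psi$ \cite{thermo}. Averages over $\mu_n$ and $\mu$ are written $\av{\cdots}_n$ and $\av{\cdots}$, while $\bar v=n^{-1}\sum v_k$ is an average along one orbit. The main example is that in which $e^{-\psi}$ is the unstable volume expansion of a flight at $w_0$. These are the weights of Hannay and Ozorio de Almeida \cite{hoda}. When the whole shell is a basic set, they make $\mu$ correspond to the microcanonical ensemble at $w_0$ \cite{bowenruelle}.

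Keeping $\psi$ fixed as $w$ varies, define
\begin{equation}
\rho=\av{r},\qquad J=\av{L},\qquad u=r/\rho-1,\qquad \ell=L-J .
\end{equation}
By Eq.~\ref{var}, $\partial J/\partial E=\rho>0$, so we may use $(J,\R)$ as coordinates in place of $(E,\R)$. The values of $J$ and $\rho$ at $w_0$ are $J_0$ and $\rho_0$. We shall also need the symmetric and antisymmetric Green--Kubo sums
\begin{equation}
\label{KG}
K(f,v)=\sum_{m\in\mathbb Z}\Cov(f,v_m),\qquad
G(f,v)=\frac12\sum_{m\in\mathbb Z}\sgn(m)\Cov(f,v_m),
\end{equation}
with covariances taken under $\mu$. The form $K$ is non-negative, and its null vectors are the sums of a constant and a coboundary $v_1-v$ \cite{thermo}. Dividing by these and completing gives a real Hilbert space $\mathcal K$. On it, let $f\wedge v$ be the antisymmetric operator
\begin{equation}
f\wedge v=f\,K(v,\cdot\,)-v\,K(f,\cdot\,).
\end{equation}
The nonzero eigenvalues of an antisymmetric trace-class operator $\M$ will be written $\pm i\kappa_l(\M)$, with $\kappa_l>0$, repeated according to multiplicity. Note that the $J$ component of Eq.~\ref{var} says
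\begin{equation}
\label{udl}
u=\partial_J\ell\quad\mbox{in }\mathcal K .
\end{equation}

Four facts determine the behavior of $\gamma$ and $\Delta t$ at large $n$. In deriving them, $C$ and $c$ denote positive constants that do not depend on $n$ or on the itinerary.

$\bullet$ First, {\it the geometric action is the line integral of a quadratic form in the flights}. Apply Eq.~\ref{var} to the segment from $Z$ to $z(\theta)$, and average over $\theta$. Discarding exact differentials, one of which is $dI=\int_0^Te\,dt$, we obtain
\begin{equation}
\label{step}
\gamma=\oint_{\Gamma_x}\Bigl[b_0+\frac1T\int_0^T t\,e\,dt\Bigr].
\end{equation}
Let $\theta_k=(r_0+\dots+r_{k-1}+\frac12r_k)/T$ be the angle at the middle of the $k$th flight. In each flight, measure $t$ from this midpoint and use Eq.~\ref{var} again. The boundary terms are summed by parts:
\[
b_0+\sum_k\theta_k(b_k-b_{k+1})=\frac1{2T}\sum_k r_k(b_k+b_{k+1}).
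\]
Eq.~\ref{step} then becomes
\begin{equation}
\label{adef}
\gamma=\oint_{\Gamma_x}\Bigl[\sum_k\theta_k\,dL_k+\frac{\bar a}{\bar r}\Bigr],
\qquad
a=\frac r2(b+b_1)+\int_0^r\Bigl(t-\frac r2\Bigr)e\,dt .
\end{equation}
Now
\[
\theta_k=\frac{k+\frac12}{n}+\frac{1}{2n(1+\bar u)}\sum_j\sgn(k-j)\,(u_j-\bar u).
\]
The first term is constant, and contributes an exact differential to Eq.~\ref{adef}. Also, $dL_k=d\ell_k-d\bar\ell$ along $\Gamma_x$, because $I$ is constant there. Subtracting the two means turns the kernel $\frac12\sgn(k-j)$ into $\frac12\sgn(k-j)-(k-j)/n$. Hence, with no approximation,
\begin{equation}
\label{exact}
\gamma=\oint_{\Gamma_x}\frac{Q(u,d\ell)+\bar a/\rho}{1+\bar u},
\qquad
Q(f,v)=\frac1n\sum_{j,k}s\Bigl(\frac{k-j}{n}\Bigr)f_j\,v_k .
\end{equation}
Here $s$ is the odd sawtooth function of period one, with $s(t)=\frac12-t$ for $0<t<1$ and $s(0)=0$.

$\bullet$ Second, {\it distant flights of a closed orbit are nearly independent}. For H\"older functions $v,v^1,\dots,v^\nu$, the mean and the joint cumulants under $\mu_n$ obey
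\begin{equation}
\label{mix}
|\av{v}_n-\av{v}|\le Ce^{-cn}\|v\|,\qquad
\bigl|\av{v^1_{k_1};\dots;v^\nu_{k_\nu}}_n\bigr|\le Ce^{-c\,\mathrm{diam}}\prod_i\|v^i\| .
\end{equation}
Here $\mathrm{diam}$ is the diameter of the set $\{k_i\}$ on the circle $\mathbb Z/n\mathbb Z$, and the constants may depend on $\nu$.

To prove this we use the standard theory of Gibbs measures \cite{thermo}. Adding a constant and a coboundary to $\psi$ does not alter $\mu_n$. We may therefore suppose that $\psi$ depends only on present and future symbols, and that its transfer operator satisfies $\mathcal L1=1$. Then $\sup|\mathcal L^kf-\av f|\le Ce^{-ck}\|f\|$. Moreover $\|\mathcal L^m1_W\|\le C\mu(W)$, where $W$ is the set of sequences that begin with a given word of length $m$.

For $m\le n$, split $W$ into sets $W'$ defined by words of length $m'=\lceil(n+m)/2\rceil$, and pick $y\in W'$. The sequences of period $n$ in $W'$ correspond one-to-one to the $n$-fold preimages of $y$ in $W'$, and corresponding sequences share their first $n+m'$ symbols. The unnormalized weight of $W'$ is thus
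\[
[1+O(e^{-cm'})]\,\mathcal L^n1_{W'}(y)=\mu(W')\,[1+O(e^{-c(n-m')})].
\]
We sum over $W'$. The case $m=0$ shows that the normalizing factor is $1+O(e^{-cn})$, and so
\begin{equation}
\label{cyl}
\mu_n(W)=\mu(W)\,[1+O(e^{-c(n-m)})].
\end{equation}

Any $\nu$ indices on the circle leave a gap of length at least $n/\nu$. Cut the circle in that gap. With an exponentially small error, replace each $v^i_{k_i}$ by a function of the symbols within $n/3\nu$ places of $k_i$. By Eq.~\ref{cyl}, the moments entering the cumulant then agree under $\mu_n$ and $\mu$ to within $O(e^{-cn})$. Under $\mu$, moments factorize across any gap between indices with an error exponentially small in its length, so cumulants decay exponentially with the diameter. This proves Eq.~\ref{mix}. In particular, the $\nu$th cumulant of $\bar v$ is $O(n^{1-\nu})$, and $\bar v-\av v$ is $O(n^{-1/2})$ in every moment.

$\bullet$ Third, {\it the form $Q$ converges to a sum of stochastic areas}. Let $Y_1,Y_2,\dots$ be independent random variables, each with
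\begin{equation}
\label{levy}
\mbox{density}\quad\frac\pi2\,\mathrm{sech}^2(\pi Y),\qquad
\mbox{characteristic function}\quad\frac{k/2}{\sinh(k/2)} .
\end{equation}
This is L\'evy's law for the signed area enclosed by a planar Brownian loop \cite{levy}. Given piecewise continuous curves $f^\tau$ and $v^\tau$ of H\"older functions, put
\[
X=\int Q(f^\tau,v^\tau)\,d\tau,\qquad \M=\int f^\tau\wedge v^\tau\,d\tau .
\]
We claim that, in distribution and with all moments,
\begin{equation}
\label{Qlim}
X\;\longrightarrow\;\int G(f^\tau,v^\tau)\,d\tau+\sum_l\kappa_l(\M)\,Y_l .
\end{equation}

The $\nu$th cumulant of $X$ involves $\nu$ products $f_jv_k$ and a prefactor $n^{-\nu}$. By the Leonov--Shiryaev formula \cite{ls}, it is a sum over those partitions of the $2\nu$ factors which connect all the products, each block contributing its joint cumulant. A block with one element contributes zero, because $\mu_n$ is shift invariant and $\sum_ks(k/n)=0$. By Eq.~\ref{mix}, any other block contributes $O(n)$ when summed in absolute value over its indices. There are at most $\nu$ such blocks. All cumulants are therefore bounded, uniformly in $n$, in terms of the H\"older norms. Only partitions into pairs survive as $n\to\infty$.

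For $\nu=1$, the covariance at lag $m$ is multiplied by $s(m/n)\to\frac12\sgn m$. This gives the first term of Eq.~\ref{Qlim}.

For $\nu\ge2$, a connected pairing arranges the products in a ring. Hold the lag within each pair fixed. The remaining sums are Riemann sums of a bounded function that is continuous almost everywhere, and up to sign they tend to
\[
\int_{[0,1]^\nu}s(t_2-t_1)\,s(t_3-t_2)\cdots s(t_1-t_\nu)\,d^\nu t=\sum_{m\ne0}(2\pi im)^{-\nu}.
\]
The sums over the lags are dominated by Eq.~\ref{mix}, and each gives a factor $K$. As one goes around the ring, each product is crossed either from $f$ to $v$ or from $v$ to $f$, with opposite signs since $s$ is odd. Summing over these choices and integrating over the $\tau$'s produces $\Tr\M^\nu$. There are $(\nu-1)!$ cyclic orders, and each pairing is counted twice. The cumulant thus tends to
\begin{equation}
\label{cum}
\frac{(\nu-1)!}{2}\,\Tr\M^\nu\sum_{m\ne0}(2\pi im)^{-\nu}.
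\end{equation}
These are the cumulants of the characteristic function
\[
\prod_l\prod_{m\ge1}\Bigl(1+\frac{\kappa_l^2k^2}{4\pi^2m^2}\Bigr)^{-1}
=\prod_l\frac{\kappa_lk/2}{\sinh(\kappa_lk/2)} .
\]
Since $\M$ is of trace class, this function is analytic near $k=0$. The law is therefore determined by its moments, and Eq.~\ref{Qlim} follows.

$\bullet$ Fourth, {\it the curve $\Gamma_x$, which depends on the orbit, may be replaced by the curve $J=J_0$}. Along $\Gamma_x$ the function $J(J_0,\tau)$ is determined by
\[
J+\bar\ell(J,\tau)=J_0+\bar\ell(J_0,0).
\]
The $J$ derivative of the left side is $1+\bar u=\bar r/\rho\ge c$. By implicit differentiation, $J-J_0$ and its first two derivatives are bounded by $C\|\bar\ell\|_{C^2}$. (Here $C^k$ norms refer to a fixed compact region of the variables $J$ and $\tau$.) Define
\begin{equation}
\label{gamma0}
\gamma^0(J_0)=\oint_{J=J_0}\bigl[Q(u,d\ell)+\av a/\rho\bigr].
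\end{equation}
By Eq.~\ref{exact} and the mean value theorem, both $\gamma-\gamma^0$ and its derivative with respect to $J_0$ are bounded by
\[
C\,\bigl(1+\|Q(u,d\ell)\|_{C^2}\bigr)\bigl(\|\bar\ell\|_{C^3}+\|\bar a-\av a\|_{C^2}\bigr).
\]
Sobolev's inequality bounds each $C^k$ norm by the $L^2$ norms of the derivatives up to order $k+2$. Each such derivative is again a finite sum of forms $Q$, or a centered orbit average, so the preceding moment bounds apply to it. Thus the first bracket is $O(1)$ and the second is $O(n^{-1/2})$, in every moment. By H\"older's inequality the error vanishes in every moment, both for $\gamma$ and for $\Delta t=-\rho_0\,\partial\gamma/\partial J_0$.

We can now assemble the result. Define a vector potential and its two-form by
\begin{equation}
\label{Vmu}
\mathbf{A}^\mu\cdot d\R=-\av a/\rho-G(u,d\ell),\qquad
\mathbf{V}^\mu=\nabla\times\mathbf{A}^\mu ,
\end{equation}
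with $J$ held fixed. As $\R$ goes around $\Gamma$ at fixed $J$, the function $\ell$ traces a closed curve in $\mathcal K$. The oriented area of this curve is the operator
\begin{equation}
\label{Bdef}
\B(J)=\frac12\oint_\Gamma\ell\wedge d\ell .
\end{equation}
Let primes denote derivatives with respect to $J$. An integration by parts and Eq.~\ref{udl} give
\[
\B'=\oint\ell'\wedge d\ell=\oint u\wedge d\ell,\qquad
\B''=\oint(u'\wedge d\ell+u\wedge d\ell').
\]
These are precisely the operators $\M$ that belong to $\gamma^0$ and to its derivative. Applying Eq.~\ref{Qlim} to each, we reach the following conclusion.

{\it For any persistent hyperbolic set, any H\"older weight $\psi$, and any loop $\Gamma$ as above, let the orbit be drawn from $\mu_n$. Then as $n\to\infty$,}
\begin{align}
\label{maing}
\gamma\;&\longrightarrow\;-\iint d\mathbf{S}\cdot\mathbf{V}^\mu+\sum_l\kappa_l(\B')\,Y_l ,\\
\label{main}
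\frac{\Delta t}{\rho_0}\;&\longrightarrow\;\frac{\partial}{\partial J}\iint d\mathbf{S}\cdot\mathbf{V}^\mu+\sum_l\kappa_l(\B'')\,Y_l .
\end{align}
{\it Each limit holds in distribution and with all moments, the right sides being evaluated at $J_0$.} (If $\Gamma$ bounds no surface in the allowed region, the flux stands for $\oint\mathbf{A}^\mu\cdot d\R$.)

Eq.~\ref{main} is our main result. Its first term has the structure of Eq.~\ref{old}, with the mean action per flight in the role of the enclosed volume. Its second term has the variance $-\frac1{24}\Tr(\B'')^2$. Thus {\it the anholonomy has a sharp limit if and only if $\B''=0$}. Otherwise the limit has a positive density on the whole line, even though the orbit average of every continuous observable becomes sharp.

The coding can be removed from the statement. Suppose that it is Bowen's, and that $\sum\psi_k$ is the integral around the orbit of a H\"older function of zero pressure, as in the microcanonical example. Give every primitive closed orbit with $T\le T_*$ the weight $T\exp\sum\psi_k$. This amounts to a weight $\bar r\exp\sum\psi_k$ for each of its $n$ itineraries. The orbits on which the coding fails to be one-to-one lie in a proper closed invariant subset \cite{bowen}, whose pressure is negative. Their total weight is therefore finite, as is that of repeated orbits, while the weight of the whole ensemble grows like $T_*$. Since $\bar r\to\rho_0$ in probability, the ensemble differs by $o(1)$ in total variation from the uniform mixture of the $\mu_n$ with $n\le T_*/\rho_0$. It has the same limiting distributions as $T_*\to\infty$.

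How is Eq.~\ref{old} recovered? For a generalized canonical family there is a generator $\mathbf g$ whose flow $\Psi_\R$ is independent of the path and maps shells to shells of equal volume. It may be chosen so that $\mathbf{V}^c=-\nabla\times\av{\mathbf g}_{E,\R}$ at fixed $\omega$ \cite{robbins,cj}. We continue the points $Z$ in $\R$ by means of $\Psi_\R$. Along a path,
\[
\Psi^*\lambda-\lambda=d\int\bigl[\lambda(\partial_\tau\Psi)-\mathbf g(\Psi,\R)\cdot\partial_\tau\R\bigr]d\tau ,
\]
with $d$ acting here on phase space. So $L$ changes only by a coboundary at fixed $\omega$. It follows that $J$ is a function of $\omega$ alone and that $\B=0$: {\it the fluctuations vanish}.

Around a loop $\Psi$ is the identity, so the last integral is a constant. Since $\Psi$ preserves $\theta$, the action $\gamma$ equals $\oint d\R\cdot\int_0^1\mathbf g\,d\theta$ plus this constant, which is the same for all orbits and energies. If the shells are hyperbolic and each is given its microcanonical weights, then
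\begin{equation}
\lim\gamma=-\iint d\mathbf{S}\cdot\mathbf{V}^c+\mbox{const},
\end{equation}
and Eq.~\ref{old} is the statement $\Delta\sigma=-\partial_\omega\lim\gamma$. When a single $\mu$ is microcanonical at all energies, as for geodesic flows, Eq.~\ref{main} reduces literally to $\Delta t\to(\partial\Omega/\partial E)\Delta\sigma$. In other cases the two derivatives should be distinguished: an orbit keeps its itinerary as the energy changes, so Eq.~\ref{main} differentiates at fixed $\mu$.

For an example of the opposite kind, take $h=|p|_\R$, the geodesic flow of a family of negatively curved metrics on a closed manifold. Use microcanonical weights and $E_0=1$. Time reversal preserves $T$, $I$ and the weight of an orbit, and changes the sign of $\gamma$. The coding-free ensemble is therefore symmetric, and the flux term of Eq.~\ref{main} vanishes. So does $\mathbf{V}^c$, by the same symmetry \cite{rb}.

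The second term need not vanish. By scaling, $r$ is independent of $E$ and $L=Er$, so $\ell=Ju$ and $\B''=\oint u\wedge du$. By Eq.~\ref{var}, $\nabla\ell$ equals $-\int_0^r\nabla\tilde h\,dt$ in $\mathcal K$ at $w_0$, where $\nabla\tilde h=\nabla h-\av{\nabla h}_{E,\R}$. The usual relation between the variances of a flow and of its coding \cite{ratner} then gives
\begin{equation}
\rho_0\,K(\partial_iu,\partial_ju)=D_{ij}
\equiv\int_{-\infty}^{\infty}dt\,\av{\partial_i\tilde h(z_t)\,\partial_j\tilde h(z)}_{E,\R},
\end{equation}
where $z_t$ is the trajectory through $z$. For these systems $D$ is proportional to the tensor of {\it deterministic friction} \cite{br}. For a small loop in the $(R_1,R_2)$ plane, $\B''$ is to leading order $2\,\partial_1u\wedge\partial_2u$ times the enclosed area. This operator has just one pair of eigenvalues, with $\rho_0\kappa=2\mathcal S$, where $\mathcal S$ is the area of the loop in the metric $D$. If $\mathcal S>0$, the limiting distribution is, to leading order in the size of the loop,
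\begin{equation}
\label{sech}
P(\Delta t)=\frac{\pi}{4\mathcal S}\,\mathrm{sech}^2\Bigl(\frac{\pi\,\Delta t}{2\mathcal S}\Bigr).
\end{equation}
Friction thus sets the width of the anholonomy.

Conversely, suppose that $D$ has rank at most one everywhere. The null vectors of $K$ do not depend on $\mu$, so every $\partial_iu\wedge\partial_ju$ vanishes, and $\B''=0$ by Stokes's theorem. Hence {\it for geodesic flows, the anholonomy is sharp on all contractible loops if and only if $D$ has rank at most one everywhere}. For surfaces of curvature $-1$, the tensor $D$ is a positive multiple of the Weil--Petersson metric \cite{mcmullen}. Eq.~\ref{sech} therefore holds with $\mathcal S>0$ in every plane of deformations of such a surface.

We turn to the dynamical question. Let $\R(\tau)$ be constant near $\tau=0$ and $\tau=1$, and drive the system with $h(z,\R(\epsilon t))$. We shall prove the following.

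{\it For every itinerary $x$ of period $n$, and every $0<\epsilon\le c/n$, there is a driven trajectory that starts with energy $E_0$ within $C\epsilon$ of $Z(x,w_0)$ and follows $x$. At time $1/\epsilon$ it lies within $C\epsilon n$ of the point reached from $Z(x,w_0)$ by evolving under $h(\R_0)$ for the time}
\begin{equation}
\label{dyn}
\frac{T(0)}{\epsilon}\int_0^1\frac{d\tau}{T(\tau)}+\Delta t+O(\epsilon n^2).
\end{equation}
{\it Here $T(\tau)$ is the period along $\Gamma_x$, and all constants are independent of $n$ and $x$.}

The first term is the dynamical shift. It is unchanged when the loop is reversed, whereas $\Delta t$ changes sign. Once it is subtracted, the driven trajectories obey Eq.~\ref{main} in any limit with $n\to\infty$ and $\epsilon n^2\to0$. The required driving time grows only as a power of the period, although the instability of the orbit grows exponentially.

For the proof, place at each $Z(x,E,\R(\tau))$ a small disc in the shell, transverse to the flow, with coordinates $y$. The discs are chosen smooth in $(E,\tau)$, uniformly in $x$. Writing now $w=(E,\tau)$, the driven motion over one flight has the form
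\[
(y,w)\mapsto\bigl(\phi_x(y,w,\epsilon),\;w+\epsilon\,\chi_x(y,w,\epsilon)\bigr),
\]
with derivatives bounded uniformly in $x$. We cut $\chi_x$ off outside the region of interest. At $\epsilon=0$ the variables $w$ do not move, and the surfaces $y=0$ are invariant and uniformly hyperbolic in the $y$ directions. The persistence theorem for normally hyperbolic manifolds \cite{hps} then gives, for any fixed $k$ and small $\epsilon$, graphs $y=y_x(w,\epsilon)=O(\epsilon)$, each of which is mapped to the next. Their $C^k$ bounds in $(w,\epsilon)$ depend only on the hyperbolicity constants and on the bounds for the maps, so they are uniform in $x$. (Such graphs were used for slowly driven horseshoes in Refs.~\cite{gt}.) We start the trajectory on the graph over $(E_0,0)$.

Put $\delta=\epsilon n$. On the graphs, each flight differs from the identity by a map whose $C^k$ norm in $(w,\delta)$ is $O(1/n)$. By the discrete Gronwall inequality, the composition of $n$ flights is bounded in $C^k$, uniformly in $n$. One lap of the orbit is therefore
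\[
w\mapsto w+\delta\,U_0(w)+\delta^2U_1(w)+O(\delta^3),\qquad
U_0=\frac1n\Bigl(\int_0^T\partial_\tau h\,dt,\;T\Bigr),
\]
with uniform bounds. The field $U_0$ conserves $I$, and its $\tau$ component is at least $\min r$.

To within $O(\delta^3)$, a lap is the time-$\delta$ map of the field $U_0+\delta[U_1-\frac12(U_0\cdot\partial_w)U_0]$. Over the $O(1/\delta)$ laps of the drive, the accumulated error is $O(\delta^2)$. The flow of this field reaches $\tau=1$, with energy $E_0+O(\delta)$, after a time
\[
\eta=\eta_0+\delta\,\eta_1+O(\delta^2),\qquad \eta_0=n\int_0^1\frac{d\tau}{T(\tau)},
\]
again uniformly. After $m=\lfloor\eta/\delta\rfloor$ laps, the physical time left until $\tau=1$ is thus $(\eta/\delta-m)T(0)+O(\delta^2/\epsilon)$. Each of the $O(n)$ remaining flights differs by $O(\delta)$, in position and in duration, from the undriven flight at $w_0$. The total shift is consequently
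\[
T(0)\,(\eta_0/\delta+\eta_1)+O(\epsilon n^2).
\]

It remains to show that $T(0)\eta_1=\Delta t$. Since $\eta_1$ does not depend on $\epsilon$, we may do this by letting $\epsilon\to0$ with the orbit fixed. The graphs, swept by the flow, form an invariant family of cylinders. We write these as $z(\theta,I,\tau)+\epsilon z^{(1)}+O(\epsilon^2)$, with $z^{(1)}$ symplectically orthogonal to the undriven cylinder. On the undriven cylinders, $\lambda=I\,d\theta+F\,d\tau$ up to an exact form, where $F$ vanishes near $\tau=0,1$ and $\iint F\,d\theta\,d\tau=\gamma(I)+\mbox{const}$.

By orthogonality, the displacement changes $h$ by $O(\epsilon^2)$. It changes $\lambda$ by an exact form, an $O(\epsilon)$ multiple of $d\tau$, and terms $O(\epsilon^2)$. Now restrict the Poincar\'e--Cartan form $\lambda-h\,d\tau/\epsilon$ to the invariant cylinders. After an $O(\epsilon^2)$ redefinition of $I$, it describes one degree of freedom with the Hamiltonian
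\[
E(I,\tau)-\epsilon F(\theta,I,\tau)+O(\epsilon^2).
\]
Two steps of averaging \cite{akn} replace $F$ by its mean over $\theta$, and give an action that is conserved to $O(\epsilon^2)$ over the drive. At the ends, where $F=0$, this action agrees with $I$ to $O(\epsilon^2)$. The total change of $\theta$ is therefore $\epsilon^{-1}\int d\tau/T-\partial\gamma/\partial I+O(\epsilon)$. Hence $\eta_1=-\partial\gamma/\partial I$, and Eq.~\ref{dyn} follows from Eq.~\ref{shift}.

These results have limits. Uniform hyperbolicity has taken the place of both of Jarzynski's assumptions, so systems that are ergodic but not hyperbolic are not covered. Eq.~\ref{dyn} concerns trajectories that follow a prescribed unstable orbit, and says nothing about a typical initial point. Outside generalized canonical families, we do not assert that the closed two-form $\mathbf{V}^\mu$ equals $\mathbf{V}^c$. The consequences of Eq.~\ref{maing} for the statistics of quantal phases remain to be explored.

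Several ingredients have earlier sources. Robbins and Berry \cite{rb} attached a two-form of Hannay's type to each periodic orbit, in deriving semiclassical corrections to $\mathbf{V}^c$, and for a single fixed orbit Eqs.~\ref{shift} and \ref{dyn} are Hannay's effect \cite{hannay,connection}. In later work the generator of Eq.~\ref{gen} is known as the adiabatic gauge potential, and its divergence in chaotic systems is well recognized \cite{agp}. The recent all-orders theory of Hannay's angle by Siburg \cite{siburg} treats one degree of freedom. In probability, Janson \cite{janson} obtained sums of stochastic areas as limits of cyclic $U$-statistics of independent variables, Lalley \cite{lalley} found Gaussian quadratic forms in the self-intersection counts of geodesics, and a drift like $G$ is known from iterated ergodic sums \cite{km}. Eq.~\ref{Qlim} is a periodic-orbit counterpart of these results. To our knowledge, the reduction in Eq.~\ref{exact}, the limit laws in Eqs.~\ref{maing}, \ref{main} and \ref{sech}, and the uniform error in Eq.~\ref{dyn} have not appeared before.

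\end{document}
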